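\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Path from Brake to Syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Celestial mechanics, three-body problem, brake orbits, syzygy}
\subjclass[2020]{70F07, 70F16, 70G75}

\begin{abstract}
Three bodies released from rest eventually become collinear. Moeckel,
Montgomery and Venturelli proved that the map from the starting configuration
to the first collinear one is continuous, that its image contains a
neighborhood of the binary collisions, and, under a condition on the masses,
that it extends continuously to Lagrange's triple collision orbit. We give a
short proof, valid for all masses, which needs no regularization or blow-up of
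collisions and no existence theory for minimizers. The main point is that each
of these orbit segments is a global minimizer of the action. The same argument
shows that the map is a homeomorphism onto its image.
\end{abstract}

\maketitle

\section{Introduction and Main Results.}\label{SecIntro}

Release three point masses from rest in the plane and let them attract each
other by Newton's law. The resulting motion is called a {\em brake orbit}. A
{\em syzygy} is an instant at which the bodies lie on a line but do not all
coincide. Thus a binary collision is a syzygy and a triple collision is not. An
equilateral triangle released from rest keeps its shape and collapses to a point
\cite{Lagrange}. Every other brake orbit has a syzygy, by theorems of
Montgomery \cite{Mont,Mont2}.

Fix the energy $-h<0$ and identify congruent configurations. The noncollinear
starting positions then form an open disc $D$, which contains one equilateral
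triangle $p_0$. The collinear configurations form a plane $C$. Those with a
collision form a set $\Sigma\subset C$ consisting of three rays issuing from the
triple collision $0$. Moeckel, Montgomery and Venturelli \cite{MMV} introduced
the {\em syzygy map} $D\setminus p_0\to C\setminus 0$, which records the
configuration at the first syzygy. Their main theorem \cite[Theorem 1]{MMV} is
the following, except that they prove (iii) for an open set of masses containing
the equal masses.

\begin{theorem}\label{thm:main}
Let the three masses and $h$ be arbitrary positive numbers.

(i) Every brake orbit starting in $D\setminus p_0$ has a first syzygy, and the
syzygy map is continuous.

(ii) The image of the syzygy map contains a neighborhood in $C\setminus 0$ of
the binary collision locus $\Sigma\setminus 0$.

(iii) Sending $p_0$ to $0$ extends the syzygy map continuously to all of $D$.
\end{theorem}

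Our purpose is to give a short proof. Besides basic facts about ordinary
differential equations, it uses one outside result, Brouwer's invariance of
domain \cite{Brouwer}: {\em a continuous one-to-one map from an open subset of
$\R^2$ to $\R^2$ has open image.}

\medskip
{\bf Remark on the Range.} The proof yields more than Theorem~\ref{thm:main}.
Let $U$ be the negative of the potential energy and let $H=\{U=h\}$ be the Hill
boundary. It consists of $D$ and three arcs of collinear starting positions.

\begin{theorem}\label{thm:range}
For all masses, the syzygy map extends to a homeomorphism $F$ from $H$ onto a
closed subset of $C$ on which $U>h$. The set $F(D)$ is open in $C$, contains
$\Sigma$, and has boundary $F(H\setminus D)$.
\end{theorem}

This answers three questions left open in the introduction of \cite{MMV}:
whether the map extends to the collinear arcs, whether the closure of its image
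lies strictly inside the collinear Hill region, and whether the map can be
inverted on its image.

\medskip
{\bf Variational Methods.} Let $K$ be the kinetic energy and let
$\act=\int (K+U)\,dt$ be the action. In section~\ref{SecExist} we attach to every
brake orbit, released at time $0$, a {\em stopping time} $T$. For a
noncollinear start, $T$ is simply the first instant at which the bodies are on a
line. The following lemma is the heart of the proof.

\begin{lemma}[Brake arcs minimize]\label{lem:min}
Let $X$ be a brake orbit with stopping time $T$, and let $Y$ be any $H^1$ path of
configurations on $[0,T]$ with $Y(T)=X(T)$. Then $\act(Y)\ge\act(X)$. If
equality holds, then $Y(t)$ is congruent to $X(t)$ for every $t$.
\end{lemma}

No condition is placed on $Y(0)$, and $X(T)$ may be a collision. The lemma
implies that two brake orbits of the same energy with the same endpoint are
congruent. In particular only Lagrange's orbit stops at triple collision. The
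lemma also implies that a collinear brake orbit stops before any collision.
Part (ii) of Theorem~\ref{thm:main} follows from these facts because $\Sigma$
is connected.

\medskip
{\bf Commentary.} The proof of (i) and (iii) in \cite{MMV} uses a monotonicity
property on the shape sphere, a perturbation analysis at infinity,
Levi-Civita's regularization and the flow on McGehee's collision manifold. The
proof of (ii) constructs Jacobi--Maupertuis minimizers, using a noncompact
version of Seifert's collar and Marchal's lemma. None of these appears below.
The results of \cite{MMV} on periodic orbits and on Jacobi--Maupertuis
minimizers are neither used nor reproved.

Several of our ingredients come from earlier work. The matrix $A$ below is the
Wintner--Conley matrix; see Albouy and Chenciner \cite{AC}. Tsygvintsev
\cite{Tsyg1,Tsyg2} used its Riccati equation to bound the time to syzygy.
Closest to the present paper is the recent work of Link, Osburg, Scholz and
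Quaschner \cite{LOSQ}. They observed that along a brake orbit the solution of
this Riccati equation is definite, and deduced Conjecture 1 of \cite{MMV}: the
moment of inertia decreases until the first syzygy. It was noted in \cite{MMV}
that this conjecture would remove the condition on the masses. So that
improvement already follows from \cite{MMV} and \cite{LOSQ} together, although
that route retains the other parts of the original proof. We reprove the few
facts about the Riccati equation that we need.

The proof of Lemma~\ref{lem:min} combines Legendre's classical completion of the
square with the convexity of $U$ in the squared distances. This convexity was
used by Barutello and Terracini \cite{BT} and by Chenciner and F\'ejoz \cite{CF}
to show that certain relative equilibria are global minimizers. It also appears
in \cite{MMV}, from which we take the idea of rotating a colliding pair off
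the line (Proposition~\ref{prop:collinear}). To our knowledge
Lemma~\ref{lem:min}, Theorem~\ref{thm:range} and the continuity argument of
section~\ref{SecCont} are new.

\medskip
{\bf Outline.} Section~\ref{SecEq} puts the equations in matrix form.
Section~\ref{SecSyzygy} constructs $F$ and proves that it is continuous.
Section~\ref{SecVar} proves Lemma~\ref{lem:min} and then the two theorems.

\section{Equations of Motion and Reduction}\label{SecEq}

Let the positions be row vectors $q_1,q_2,q_3\in\R^2$ with center of mass at
the origin, and put
$$
r_{ij}=|q_j-q_i|,\qquad K=\tfrac12\sum_i m_i|\dot q_i|^2,\qquad
U=\sum_{i<j}\frac{m_im_j}{r_{ij}},
$$
with $U=+\infty$ at collisions. Along a solution of energy $-h$ we have
$U=K+h\ge h$.

Set $m=m_1+m_2+m_3$ and $\nu_i=m_i/(m_1+m_2)$ for $i=1,2$. The Jacobi vectors are
$\xi_1=q_2-q_1$ and $\xi_2=q_3-\nu_1q_1-\nu_2q_2$. They satisfy
\begin{equation}\label{eq:jacobi}
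q_2-q_1=\xi_1,\qquad q_3-q_1=\xi_2+\nu_2\xi_1,\qquad q_3-q_2=\xi_2-\nu_1\xi_1 .
\end{equation}
We represent a configuration by the $2\times2$ matrix $X$ with rows
$\sqrt{\mu_1}\,\xi_1$ and $\sqrt{\mu_2}\,\xi_2$, where $\mu_1=m_1m_2/(m_1+m_2)$ and
$\mu_2=(m_1+m_2)m_3/m$. It is collinear exactly when $\det X=0$. For the inner
product $\ip XY=\tr(X^\top Y)$ we have
$$
K=\tfrac12|\dot X|^2,\qquad |X|^2=\frac1m\sum_{i<j}m_im_jr_{ij}^2 .
$$

By (\ref{eq:jacobi}), $q_j-q_i=a_{ij}^\top X$ for constant nonzero column vectors
$a_{ij}$ which span $\R^2$. Newton's equations $\ddot X=\nabla U(X)$ therefore read
\begin{equation}\label{eq:newton}
\ddot X=-A(X)X,\qquad A(X)=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\,a_{ij}a_{ij}^\top .
\end{equation}
The matrix $A(X)$ is symmetric and positive definite, and for any configuration $Y$,
\begin{equation}\label{eq:form}
\ip{A(X)Y}{Y}=\sum_{i<j}m_im_j\frac{r_{ij}(Y)^2}{r_{ij}(X)^3}.
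\qquad\text{In particular}\quad \ip{A(X)X}{X}=U(X).
\end{equation}
If $U(X)\ge h$, then the smallest $r_{ij}$ is at most $h^{-1}\sum m_im_j$. So there
is a constant $c>0$, depending only on $h$ and the masses, such that
\begin{equation}\label{eq:trace}
\tr A(X)\ge \tfrac12c^2\qquad\text{whenever } h\le U(X)<\infty .
\end{equation}

\subsection{Reduction}
Two configurations are congruent when they differ by $X\mapsto XR$ with
$R\in O(2)$, that is, when they have the same side lengths. The map
$X\mapsto(r_{12},r_{13},r_{23})$ is continuous and proper. It thus identifies
the space of congruence classes with the closed cone $Q\subset\R^3$ defined by
the triangle inequalities. (In \cite{MMV} this space appears as the closed upper
half of shape space.)

The cone $Q$ has a triangular cross-section. Its boundary is $C$, which is
homeomorphic to $\R^2$, and the union of its three edges is $\Sigma$. The set
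$H=\{U=h\}$ is closed in $Q$. By homogeneity of $U$, radial projection identifies
$H$ with the cross-section minus its vertices. Hence $D=H\setminus C$ is an open
disc, dense in $H$.

\section{The Syzygy Map}\label{SecSyzygy}

\subsection{The Stopping Time}\label{SecExist}
Let $X_0$ be any configuration with $U(X_0)=h$, collinear or not. Consider the
initial value problem
\begin{equation}\label{eq:riccati}
\dot X=-BX,\qquad \dot B=A(X)+B^2,\qquad X(0)=X_0,\quad B(0)=0,
\end{equation}
for a collision-free configuration $X$ and a symmetric $2\times 2$ matrix $B$. Let
$[0,T)$ be its maximal forward interval of existence. We call $T$ the
{\em stopping time}. Since $\dot X(0)=0$ and
$$\ddot X=-(A+B^2)X+B^2X=-AX,$$
the path $X(t)$ is the brake orbit starting at $X_0$. Since $\dot B$ is positive
definite, $B$ is increasing, and is positive definite for $t>0$. So $b=\tr B$ is
increasing and bounds the operator norm of $B$. Put $T_*=\pi/c$.

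\begin{proposition}\label{prop:stop}
(a) We have $T\le T_*$ and $b(t)\le 2/(T-t)$, and $b(t)\to\infty$ as $t\to T$.

(b) For $0\le t<T$,
\begin{equation}\label{eq:virial}
\ip{B(t)X(t)}{X(t)}+\int_0^tK\,ds=ht .
\end{equation}
The orbit extends to an $H^1$ path on $[0,T]$ with finite action, and
\begin{equation}\label{eq:holder}
|X(T)-X(t)|^2\le 2hT_*\,(T-t).
\end{equation}

(c) The configuration $X(T)$ is collinear. If $X_0$ is not collinear, neither is
$X(t)$ for $t<T$. If $X_0$ is collinear, the bodies remain on their initial line.
\end{proposition}

\begin{proof}
(a) By (\ref{eq:trace}) and $\tr B^2\ge\frac12b^2$ we have
$\dot b\ge\frac12(c^2+b^2)$. Hence $\arctan(b/c)$ has derivative at least $c/2$,
which gives $T\le\pi/c$. Also $-1/b$ has derivative at least $1/2$ on $(0,T)$, which
gives $1/b(t)\ge(T-t)/2$. Suppose $b$ were bounded. Then $B$, $X$, $\dot X=-BX$
and $U=K+h$ would all be bounded. The solution would stay in a compact subset of
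the domain of (\ref{eq:riccati}), and so would continue past $T$.

(b) By (\ref{eq:newton}) and (\ref{eq:form}),
$\frac{d}{dt}\ip{X}{\dot X}=2K-U=K-h$. Integrate and substitute $\dot X=-BX$ to get
(\ref{eq:virial}). Both terms on its left side are nonnegative, so
$\int_0^T|\dot X|^2\,dt\le 2hT_*$. This gives the extension, the finiteness of
$\act(X)=\int_0^T(2K+h)\,dt$ and, by the Cauchy--Schwarz inequality,
(\ref{eq:holder}).

(c) If $X(T)$ were invertible it would be collision-free. Then $K=U-h$ would be
bounded near $T$, and so would $B=-\dot XX^{-1}$, contrary to (a). Next, for a fixed
column vector $n$, the vector $y=Xn$ solves the linear equation $\dot y=-By$. So the
kernel of $X(t)$ is constant on $[0,T)$, which proves the other two claims.
\end{proof}

Replacing $X_0$ by $X_0R$ with $R\in O(2)$ replaces $X$ by $XR$ and leaves $B$ and
$T$ unchanged. So $X_0\mapsto X(T)$ induces a map
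$$F:H\to C .$$
By (c), it sends each point of $D$ to the first collinear configuration on its
orbit. That this is a syzygy, except at $p_0$, will come out of
section~\ref{SecVar}.

\subsection{Continuity}\label{SecCont}

\begin{proposition}\label{prop:cont}
The map $F:H\to C$ is continuous and closed.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:stop}(a) and (\ref{eq:holder}), every solution of
(\ref{eq:riccati}) satisfies
\begin{equation}\label{eq:tail}
|X(T)-X(t)|\le 2\sqrt{hT_*/b(t)},\qquad 0<t<T .
\end{equation}
Let $(X_n,B_n)$ be solutions with stopping times $T_n$, where $U(X_n(0))=h$ and
$X_n(0)\to X(0)$. Fix $t\in(0,T)$. By continuous dependence on initial conditions,
$T_n>t$ for large $n$, and $(X_n(t),B_n(t))\to(X(t),B(t))$. Applying
(\ref{eq:tail}) to $X_n$ and to $X$ gives
$$\limsup_{n\to\infty}|X_n(T_n)-X(T)|\le 4\sqrt{hT_*/b(t)} .$$
The right side tends to $0$ as $t\to T$. So $F$ is continuous.

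Taking $t=0$ in (\ref{eq:holder}) gives $|X_0|\le|X(T)|+\sqrt{2h}\,T_*$. As $H$ is
closed in $Q$, preimages of compact sets under $F$ are compact. Hence $F$ is a
closed map.
\end{proof}

\section{Variational Methods: Minimizers and the Image}\label{SecVar}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
We may assume $\act(Y)<\infty$. Throughout, $A=A(X(t))$ and $B=B(t)$ are evaluated
along $X$.

For the potential energy, we use the inequality of arithmetic and geometric means
in the form
$$\frac2\rho+\frac{\rho^2}{r^3}\ge\frac3r\qquad(r,\rho>0),$$
where equality holds only for $\rho=r$. Take $r=r_{ij}(X)$ and $\rho=r_{ij}(Y)$,
multiply by $m_im_j$ and sum. By (\ref{eq:form}),
\begin{equation}\label{eq:gap}
G:=\bigl(2U(Y)+\ip{AY}{Y}\bigr)-\bigl(2U(X)+\ip{AX}{X}\bigr)\ge0,
\end{equation}
with equality only when $Y(t)$ and $X(t)$ are congruent.

For the kinetic energy, we complete the square. Since $B$ is symmetric and
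$\dot B=A+B^2$,
\begin{equation}\label{eq:square}
|\dot Y|^2=\ip{AY}{Y}+|\dot Y+BY|^2-\frac{d}{dt}\ip{BY}{Y}
\end{equation}
almost everywhere. The same identity holds for $X$, and there the square
$|\dot X+BX|^2$ vanishes. Subtract the two identities, add $2U(Y)-2U(X)$, and
integrate from $0$ to $t<T$. Because $B(0)=0$, we obtain
\begin{equation}\label{eq:identity}
2\act(Y|_{[0,t]})-2\act(X|_{[0,t]})
=\int_0^t\bigl(G+|\dot Y+BY|^2\bigr)\,ds+\|X(t)\|_t^2-\|Y(t)\|_t^2,
\end{equation}
where $\|\cdot\|_t$ is the norm given by $\|W\|_t^2=\ip{B(t)W}{W}$.

It remains to let $t\to T$. The path $Z=Y-X$ is in $H^1$ and $Z(T)=0$. By
Proposition~\ref{prop:stop}(a) and the Cauchy--Schwarz inequality,
$$
\|Z(t)\|_t^2\le\frac{2\,|Z(t)|^2}{T-t}\le2\int_t^T|\dot Z|^2\,ds\longrightarrow0 .
$$
By (\ref{eq:virial}), $\|X(t)\|_t^2\le hT$. The triangle inequality now shows that
$\|X(t)\|_t^2-\|Y(t)\|_t^2\to0$. So (\ref{eq:identity}) yields
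$$2\act(Y)-2\act(X)\ge\int_0^TG\,dt\ge0 .$$
If the actions are equal, then $G=0$ almost everywhere. The side lengths of $X$ and
$Y$ then agree almost everywhere, and by continuity they agree everywhere.
\end{proof}

We draw two consequences.

\begin{proposition}\label{prop:inj}
The map $F:H\to C$ is one-to-one.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be brake orbits of energy $-h$, with stopping times $T$ and
$T+\delta$, where $\delta\ge0$. Suppose their endpoints are congruent. After applying
an element of $O(2)$ to $Y$ we have $X(T)=Y(T+\delta)$.

Let $\tilde X$ be the path on $[0,T+\delta]$ which waits at $X(0)$ for time $\delta$
and then follows $X$. Let $\tilde Y(t)=Y(t+\delta)$ for $0\le t\le T$. Then
$$
\act(Y)\le\act(\tilde X)=h\delta+\act(X)\le h\delta+\act(\tilde Y)\le\act(Y).
$$
The first inequality is Lemma~\ref{lem:min} for the orbit $Y$, and the second is
Lemma~\ref{lem:min} for the orbit $X$. The third holds because $K+U\ge h$ along $Y$.
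So all three are equalities. By the equality case of the first, $Y(0)$ is
congruent to $\tilde X(0)=X(0)$.
\end{proof}

\begin{proposition}\label{prop:collinear}
If $X_0$ is collinear, then $X(T)$ is not a collision. That is,
$F(H\setminus D)\cap\Sigma=\emptyset$.
\end{proposition}

\begin{proof}
On $[0,T)$ the bodies move along a fixed line without colliding, so they keep their
order. If $X(T)$ is a binary or triple collision, then two neighboring bodies meet
at time $T$. The minimizing property of $X$ does not depend on how the bodies are
numbered, so we may call these two bodies $1$ and $2$. Then $\xi_1(T)=0$.

Let $Y$ be the path with Jacobi vectors $(J\xi_1,\xi_2)$, where $J$ is rotation by a
right angle. Then $Y(T)=X(T)$, and $Y$ has the same kinetic energy and the same
$r_{12}$ as $X$. Fix $t<T$. In $X(t)$, body $3$ lies outside the segment joining the
other two, so $|\xi_2|=\nu_1r_{13}(X)+\nu_2r_{23}(X)$. In $Y(t)$, the vector $J\xi_1$ is
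nonzero and orthogonal to $\xi_2$, so both $r_{13}(Y)$ and $r_{23}(Y)$ exceed $|\xi_2|$,
by (\ref{eq:jacobi}). By the convexity of $1/r$,
$$
\frac{\nu_1}{r_{13}(Y)}+\frac{\nu_2}{r_{23}(Y)}<\frac1{|\xi_2|}
\le\frac{\nu_1}{r_{13}(X)}+\frac{\nu_2}{r_{23}(X)} .
$$
Multiplying by $(m_1+m_2)m_3$ shows that $U(Y(t))<U(X(t))$. Hence
$\act(Y)<\act(X)$, contradicting Lemma~\ref{lem:min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In an equilateral configuration of side $r$, body $i$ has acceleration $-mq_i/r^3$.
So the orbit of $p_0$ is homothetic. Its endpoint is both equilateral and collinear,
and therefore $F(p_0)=0$. By Proposition~\ref{prop:inj}, no other point is sent to
$0$. Thus for a start in $D\setminus p_0$ the first collinear configuration is a
syzygy, and the syzygy map is the restriction of $F$ to $D\setminus p_0$. Parts (i)
and (iii) now follow from Proposition~\ref{prop:cont}.

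Since $F$ is continuous and one-to-one, $F(D)$ is open in $C$ by invariance of
domain. The set $F(H)$ is closed by Proposition~\ref{prop:cont}, and
$$\Sigma\cap F(D)=\Sigma\cap F(H)$$
by Proposition~\ref{prop:collinear}. This subset of $\Sigma$ is therefore both open
and closed in $\Sigma$, and it contains $0$. As $\Sigma$ is connected,
$\Sigma\subset F(D)$. So the image $F(D)\setminus0$ of the syzygy map is an open set
containing $\Sigma\setminus0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
A continuous, closed, one-to-one map is a homeomorphism onto a closed set. We have
just seen that $F(D)$ is open and contains $\Sigma$. Its closure is $F(H)$, because
$D$ is dense in $H$. So its boundary is $F(H)\setminus F(D)=F(H\setminus D)$.

Finally, $U(X(T))\ge h$ for every orbit. Equality would force $X(T)\ne0$ and
$\dot X(t)\to0$ as $t\to T$. But $B$ is increasing and positive definite, so
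$|\dot X|=|BX|\ge\epsilon|X|$ on $[T/2,T)$ for some $\epsilon>0$. Hence $U>h$ on $F(H)$.
\end{proof}

\end{document}
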